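# Resolving the baths of coupled bosonic networks: Exact typical and optimal bounds for quantum excitation transfer

Claude

*Autonomous unpublished manuscript*

**Abstract.** The largest fraction of an excitation that a static bosonic network can carry from a sender to a receiver is a basic figure of merit. For networks with many intermediate modes, it has been estimated by replacing these modes with Markovian baths, which gives at most 1/4 for transfer through a common bath. Here we keep the modes discrete and determine the many-mode limit of the maximum over all times. For stationary ergodic level statistics, the maximal amplitude converges to the mean Rabi amplitude of a random two-mode Hamiltonian. For independent baths, this gives a universal formula that strictly exceeds the master-equation value in every connected configuration. We also find the optimum over all networks with prescribed decay rates. It is the squared overlap of the local densities of states of the sender and the receiver, and phase-locked frequency combs approach it in a time proportional to the mode density. Near-perfect transfer is possible if and only if the two nodes have equal frequencies and equal total decay rates.

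## I. INTRODUCTION

Static networks can move quantum excitations between distant nodes without any control pulses [1,2]. Their performance is fixed by their spectra. Perfect transfer requires the sender and the receiver to have equal weights on every eigenspace [3]. More generally, the transfer amplitude is bounded by a sum of eigenvector overlaps, and this bound is approached when the transition frequencies are rationally independent [4]. The bound has been evaluated for special graphs [4,5], but for a large irregular network it involves every eigenvector.

Recently, Liu, Liu, Kuang, Nori, and Liao [6] organized this problem by diagonalizing the intermediate subnetwork. They sorted its normal modes into three families, coupled to the sender only, to both nodes, or to the receiver only. They studied the maximal receiver population for up to five modes, and for infinite families described by a master equation. In the latter case, a common bath alone gave an efficiency of at most 1/4, and private baths lowered the efficiency. They noted that large finite networks may deviate from this description, and left that regime open.

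It is known that discrete baths produce revivals [7,8], which are used in comb memories [9]. High efficiencies can also be reached by tailoring a continuum [10–12] or by modulating the couplings to a multimode channel [13]. These schemes change the coarse-grained couplings or make them time dependent. To our knowledge, the maximal efficiency of a large static network with *prescribed* decay rates has not been determined.

In this paper, we determine it for all eleven many-mode configurations of Ref. [6], with arbitrary rates, detuning, and complex direct coupling. We obtain the efficiency of typical networks, Eqs. (11) and (14), and the optimum over all networks with the same rates, Eq. (16). The Cauchy law used below is due to Aizenman and Warzel [14], and the exchange of Cauchy disorder for damping goes back to Lloyd [15]. The new ingredients are the limit law for the maximal amplitude and the construction that attains the optimum.

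Section II defines the model, and Sec. III treats finite networks. Sections IV and V derive the typical and optimal efficiencies. Section VI discusses the physical requirements and concludes.

## II. COUPLED BOSONIC NETWORK AND ITS MANY-MODE LIMIT

We consider a sender $a_1$, a receiver $a_2$, and $N$ intermediate normal modes. Mode $j$ has frequency $\Omega_j$ and couples to $(a_1,a_2)$ through a nonzero vector $v_j\in\mathbb C^2$. In a rotating frame, the coefficient matrix of the Hamiltonian is

$$
H=\begin{pmatrix}H_a&C\\ C^\dagger&\operatorname{diag}(\Omega_j)\end{pmatrix},\qquad
H_a=\begin{pmatrix}\omega_1&g\\ g^*&\omega_2\end{pmatrix},\qquad C=(v_1,\dots,v_N).\tag{1}
$$

The sender-receiver block of $(H-z)^{-1}$ is

$$
\mathcal G(z)=[H_a-z-\Sigma(z)]^{-1}=\sum_\lambda\frac{E_\lambda}{\lambda-z},\qquad
\Sigma(z)=\sum_j\frac{v_jv_j^\dagger}{\Omega_j-z}.\tag{2}
$$

Here $\lambda$ runs over the distinct eigenvalues of $H$, and the $2\times2$ matrices $E_\lambda\ge0$ sum to the identity.

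For one excitation initially in the sender, the receiver population is $|f(t)|^2$, where $f(t)=\sum_\lambda(E_\lambda)_{21}e^{-i\lambda t}$. The transfer efficiency $F$ therefore obeys [4]

$$
F\equiv\sup_{t\ge0}|f(t)|^2\le A^2,\qquad A\equiv\sum_\lambda|(E_\lambda)_{21}|.\tag{3}
$$

The three families of Ref. [6] have coupling vectors parallel to

$$
u_1=(\sqrt{\kappa_1},0)^T,\qquad u_2=(\sqrt{\gamma_1},\sqrt{\gamma_2})^T,\qquad u_3=(0,\sqrt{\kappa_2})^T.\tag{4}
$$

We set $u_k=0$ for an absent family and take $\gamma_1\gamma_2>0$ when the common family is present. The label $(N_1,N_2,N_3|\text{Yes or No})$ gives the family sizes and states whether $g\ne0$. We assume that $\Gamma=\sum_ku_ku_k^\dagger\ne0$ and that the nodes are connected, meaning $g\neq0$ or $u_2\ne0$. This leaves eleven many-mode configurations.

We call a sequence of finite networks a *realization* of the rates if family $k$ contributes to $\Sigma(z)$ a term tending to $\frac i2u_ku_k^\dagger$ for every $z$ with $\operatorname{Im}z>0$. This is the flat-spectral-density limit. In it,

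$$
\mathcal G(z)\to\mathcal G_0(z)=(H_a-z-i\Gamma/2)^{-1}.
$$

By the continuity theorem for Stieltjes transforms, the measures $\sum_\lambda E_\lambda\delta_\lambda$ converge weakly. At each fixed $t\geq0$, it follows that

$$
f(t)\to f_0(t)=\big[e^{-i(H_a-i\Gamma/2)t}\big]_{21}.\tag{5}
$$

The master-equation efficiency of Ref. [6] is $F_{\rm ME}=\sup_t|f_0(t)|^2$, in which the limit precedes the maximization. We maximize first, as one does for any given finite network.

We speak of the *dark case* if an eigenvector of $H_a$ lies in the kernel of $\Gamma$. For connected nodes, this means that only the common family is present and $u_2$ is an eigenvector of $H_a$. Otherwise $\mathcal G_0$ has no real pole, and the limiting measure has the continuous density

$$
\rho(\omega)=\frac1\pi\operatorname{Im}\mathcal G_0(\omega)=\frac1{2\pi}\mathcal G_0(\omega)\,\Gamma\,\mathcal G_0(\omega)^\dagger,\tag{6}
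$$

where $\operatorname{Im}M=(M-M^\dagger)/2i$. Its trace is strictly positive, and $\rho_{11}$ and $\rho_{22}$ each integrate to one.

## III. QUANTUM EXCITATION TRANSFER IN THE NETWORK WITH FINITE $N$

We first show that the attainability condition of Ref. [4] is generic when only the intermediate frequencies are varied. *For fixed $H_a$ and $v_1,\dots,v_N$ with $N\geq1$, and for Lebesgue-almost every $(\Omega_1,\dots,\Omega_N)$, the spectrum of $H$ is simple and $F=A^2$.*

Let $l\in\mathbb Z^{N+2}$ be a nonzero vector whose entries sum to zero. The product of $\sum_nl_n\lambda_{\pi(n)}$ over all permutations $\pi$ is symmetric in the eigenvalues, so it is a polynomial in the $\Omega_j$.

To see that this polynomial is nonzero, set $\Omega_j=sx_j$. Choose the $x_j$ rationally independent and such that $V=\sum_jv_jv_j^\dagger/x_j$ is not a multiple of the identity. As $s\to\infty$, there are $N$ eigenvalues $sx_j+O(1)$ and two bounded ones. Every factor involving a large eigenvalue diverges. The other factors are nonzero multiples of the difference of the two bounded eigenvalues. If these coincided at $\lambda$, then $H_a-\lambda-\Sigma(\lambda)$ would vanish. This is impossible for large $s$, because

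$$
H_a-\Sigma(\lambda)=H_a-V/s+O(s^{-2})
$$

has a nonzero traceless part.

There are countably many $l$. Outside a null set, the differences $\lambda_n-\lambda_1$ with $n>1$ are therefore rationally independent. Kronecker's theorem then aligns all terms of $f(t)$ to any accuracy, which gives $F=A^2$.

This already settles the dark case. Let $\omega_d$ be the dark frequency, and let $f_b(t)$ be the return amplitude of the bright mode $u_2/|u_2|$. Then

$$
f(t)=\frac{\sqrt{\gamma_1\gamma_2}}{\gamma_1+\gamma_2}\big[f_b(t)-e^{-i\omega_dt}\big],\qquad
F\le\frac{4\gamma_1\gamma_2}{(\gamma_1+\gamma_2)^2}.\tag{7}
$$

For a simple spectrum, $A^2$ equals the right-hand side of the inequality. Equality thus holds for every $N$ and almost all frequencies. For $g=0$ and $\omega_1=\omega_2$, this is four times the value in Ref. [6]. We exclude the dark case below unless it is mentioned.

## IV. QUANTUM EXCITATION TRANSFER IN LARGE NETWORKS WITH STATIONARY LEVEL STATISTICS

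### A. Random two-mode Hamiltonian

Let $\{(x_j,w_j)\}$ be a locally finite random set of points $x_j\in\mathbb R$ with marks $w_j\in\mathbb C^2$, stationary and ergodic under translations. Let $Q(x)$ be a primitive of the matrix measure $\sum_jw_jw_j^\dagger\delta_{x_j}-\Gamma\,dx/2\pi$. We assume that, almost surely,

$$
\|Q(x)\|=O(|x|^{1-\epsilon_0})\quad\text{as }|x|\to\infty,\qquad\text{for some }\epsilon_0>0.\tag{8}
$$

This covers Poisson levels, sine-kernel levels, and combs with bounded displacements.

The network has $\Omega_j=\delta x_j$ and $v_j=\sqrt\delta\,w_j$, and contains the modes with $|\Omega_j|\le W$. We take any sequence with $\delta\to0$ and $W\to\infty$. Define

$$
S(z)=\lim_{L\to\infty}\sum_{|x_j|\le L}\frac{w_jw_j^\dagger}{x_j-z},\qquad K(z)=H_a-S(z).\tag{9}
$$

As in Ref. [14], integration by parts shows that the limit exists and commutes with translations. It also gives

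$$
S(z)=\frac{i\Gamma}2+\int\frac{Q(x)\,dx}{(x-z)^2}\qquad(\operatorname{Im}z>0),
$$

so that $S(z/\delta)\to i\Gamma/2$. For $|z|\le L/2$, the terms with $|x_j|>L$ contribute $O(|z|/L)+O(L^{-\epsilon_0})$. Taking $L=W/\delta$, we obtain

$$
\Sigma(z)-S(z/\delta)\to0\quad\text{uniformly on bounded subsets of }\mathbb C.\tag{10}
$$

The matrix $K\equiv K(0)$ is a random two-mode Hamiltonian, and our first result expresses the efficiency through it. *If $K$ almost surely has distinct eigenvalues, then almost surely*

$$
A\to\mathbb E\,R(K),\qquad
R(K)=\sup_t\big|(e^{-iKt})_{21}\big|=\frac{2|K_{21}|}{\sqrt{(K_{11}-K_{22})^2+4|K_{21}|^2}}.\tag{11}
$$

*If the frequencies of each finite network also have a joint density, given its couplings, then $F\to[\mathbb E R(K)]^2$ almost surely.* The second statement follows from the first and Sec. III.

### B. Derivation of the limit

For a $2\times2$ density matrix $P$, let $\phi(P)$ be either $|P_{21}|$ or $1-|P_{21}|$. Define

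$$
Z(\phi)=\sum_{E_\lambda\ne0}(\operatorname{tr}E_\lambda)\,\phi(E_\lambda/\operatorname{tr}E_\lambda),
$$

which equals $A$ or $2-A$, respectively. Let $e_\pm(x)$ and $P_\pm(x)$ be the eigenvalues and eigenprojectors of $K(x)$. Since $R(K)=\sum_\pm|P_\pm(0)_{21}|$, it suffices to prove, for both choices of $\phi$, that

$$
\liminf Z(\phi)\ge\mathbb E\sum_\pm\phi(P_\pm(0)).\tag{12}
$$

The slopes of the eigenvalues are

$$
e_\pm'(x)=-\sum_j\frac{w_j^\dagger P_\pm(x)w_j}{(x_j-x)^2}.
$$

They are strictly negative, because an eigenvector of $K(x)$ orthogonal to all $w_j$ would be dark.

For $\Lambda>1$, call a real point $x$ *good* if it satisfies two conditions. First, $K(z)$ is analytic with norm at most $\Lambda$ in the disk $|z-x|<1/\Lambda$. Second, the gap $e_+(x)-e_-(x)$ and both $|e'_\pm(x)|$ are at least $1/\Lambda$. The indicator $\chi_\Lambda(x)$ of the good points is stationary, and $\chi_\Lambda(0)$ increases to one almost surely as $\Lambda\to\infty$.

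Let $\tilde e_\pm(x)$ and $\tilde P_\pm(x)$ be the eigenvalues and eigenprojectors of $H_a-\Sigma(\delta x)$, and put $y_\pm(x)=\delta x-\tilde e_\pm(x)$. Then $\mathcal G(\delta x)=-\sum_\pm\tilde P_\pm/y_\pm$. A zero $x_*$ of $y_\pm$ at which the gap is open thus gives an eigenvalue $\lambda=\delta x_*$ of $H$, with

$$
E_\lambda=\frac{\delta}{y_\pm'(x_*)}\tilde P_\pm(x_*).\tag{13}
$$

To count these zeros, choose a continuous $\vartheta\ge0$ with unit integral and support in $[-\eta,\eta]$, where $\eta<1$. Consider

$$
J=\delta\sum_\pm\int_{|\delta x|\le\Lambda+1}\chi_\Lambda(x)\,\phi(\tilde P_\pm(x))\,\vartheta(y_\pm(x))\,dx .
$$

By Eq. (10), removing the tildes changes $J$ by $o(1)$. The integrand then depends on the bounded slow variable $\omega=\delta x$, uniformly continuously, and on the process seen from $x$. We approximate the $\omega$ dependence by step functions and apply Birkhoff's ergodic theorem on each step. Almost surely,

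$$
J\to\int d\omega\;\mathbb E\sum_\pm\chi_\Lambda(0)\,\phi(P_\pm(0))\,\vartheta(\omega-e_\pm(0))
=\mathbb E\sum_\pm\chi_\Lambda(0)\,\phi(P_\pm(0)).
$$

We next bound $J$ from above. By Eq. (10), Cauchy's estimates, and nondegenerate perturbation theory, there are constants $r_\Lambda,C_\Lambda>0$ with the following property. Far enough along the sequence, within distance $r_\Lambda$ of any good point in the integration range, the gap stays open and

$$
y_\pm'\ge\frac1{2\Lambda},\qquad |y_\pm''|\le C_\Lambda,\qquad\|\tilde P_\pm'\|\le C_\Lambda .
$$

Take $\eta<r_\Lambda/(2\Lambda)$. Every $x$ that contributes to $J$ then lies within $2\Lambda\eta$ of a zero $x_*$ of the same branch, and $y_\pm$ is increasing between the two points. Since $\phi$ is bounded and Lipschitz,

$$
\frac{\phi(\tilde P_\pm(x))}{y_\pm'(x)}\le\frac{\phi(\tilde P_\pm(x_*))+C'_\Lambda\eta}{y_\pm'(x_*)} .
$$

The points assigned to one zero lie in an interval on which $y_\pm$ increases. The integral of $\vartheta(y_\pm)y_\pm'$ over them is therefore at most one. Summing over the zeros, and using Eq. (13) and $\sum_\lambda\operatorname{tr}E_\lambda=2$, we find

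$$
J\le Z(\phi)+2C'_\Lambda\eta .
$$

We take the many-mode limit, then $\eta\to0$, and finally $\Lambda\to\infty$. This proves Eq. (12) and hence Eq. (11).

### C. Transfer efficiency for independent families

Suppose now that each of the three families satisfies Eq. (8) with $\Gamma$ replaced by $u_ku_k^\dagger$. Then

$$
S(z)=\tfrac12\sum_kX_k(z)\,u_ku_k^\dagger,
$$

where each $X_k$ maps the upper half-plane into itself and tends to $i$ at $i\infty$.

Each $X_k(0)$ is a standard Cauchy variable [14]. To see this, fix $s>0$. The function $\mathbb E\,e^{isX_k(z)}$ is analytic in the upper half-plane and invariant under real translations, so it is constant. Comparing $z\to0$ with $z\to i\infty$ gives $\mathbb E\,e^{isX_k(0)}=e^{-s}$. In particular, $2K_{21}=2g^*-\sqrt{\gamma_1\gamma_2}X_2(0)$ is almost surely nonzero, so Eq. (11) applies.

Let the families be independent and jointly ergodic, with joint frequency densities as above. Independent Poisson or sine-kernel sequences are examples. The combination $\kappa_1X_1(0)-\kappa_2X_3(0)$ is then Cauchy with scale $\kappa_1+\kappa_2$, and $F$ converges almost surely to

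$$
F_{\rm ind}=\left[\iint\frac{dx\,dy}{\pi^2(1+x^2)(1+y^2)}
\left(1+\frac{[2(\omega_1-\omega_2)-(\kappa_1+\kappa_2)x-(\gamma_1-\gamma_2)y]^2}{4\,|2g-\sqrt{\gamma_1\gamma_2}\,y|^2}\right)^{-1/2}\right]^2.\tag{14}
$$

This value does not depend on the level statistics, and the private rates enter only through their sum. In the dark case, $K$ has fixed eigenvectors and Eq. (14) reduces to the value in Eq. (7).

The relation to the master equation is simple. Applying the same analyticity argument to the contraction $e^{-iK(z)t}$ gives the Lloyd-type identity $f_0(t)=\mathbb E\,(e^{-iKt})_{21}$. Therefore

$$
\sqrt{F_{\rm ME}}=\sup_t\big|\mathbb E\,(e^{-iKt})_{21}\big|
\;<\;\mathbb E\sup_t\big|(e^{-iKt})_{21}\big|=\sqrt{F_{\rm ind}} .
$$

To check strictness, note that $f_0$ decays, so its supremum is attained at a finite $t$. Equality would require $|\sin[(e_+-e_-)t/2]|=1$ almost surely. This is impossible, since the gap is a continuous unbounded function of Cauchy variables with full support.

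Without a common family and at $\omega_1=\omega_2$, the substitution $x=\tan\theta$ gives

$$
F_{\rm ind}=\frac4{\pi^2}\,\frac{\arccos^2s}{1-s^2},\qquad s=\frac{\kappa_1+\kappa_2}{4|g|}.\tag{15}
$$

The last factor is $1$ at $s=1$ and $\operatorname{arccosh}^2s/(s^2-1)$ for $s>1$. For one private bath with $\kappa_1\gg|g|$, one has $F_{\rm ME}\sim4|g|^2/\kappa_1^2$. The ratio $F_{\rm ind}/F_{\rm ME}\sim(16/\pi^2)\ln^2(\kappa_1/2|g|)$ is thus unbounded.

## V. OPTIMAL QUANTUM EXCITATION TRANSFER IN LARGE NETWORKS

Correlations between the families leave the master equation unchanged, but they change Eq. (11). We therefore define $F_{\rm opt}$ as the supremum of $\limsup F$ over all realizations of the given rates. Our second result is

$$
F_{\rm opt}=\mathcal B^2,\qquad \mathcal B=\int_{-\infty}^{\infty}\sqrt{\rho_{11}(\omega)\rho_{22}(\omega)}\,d\omega .\tag{16}
$$

*Moreover, for every $\epsilon>0$ there is a realization indexed by $T\to\infty$, with $O(T)$ modes per unit frequency, for which $\lim|f(T)|\ge\mathcal B-\epsilon$.* In the dark case, both statements hold with $\mathcal B=2\sqrt{\gamma_1\gamma_2}/(\gamma_1+\gamma_2)$.

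### A. Upper bound

The upper bound is elementary. Positivity of $E_\lambda$ gives

$$
2|(E_\lambda)_{21}|\le s(\lambda)(E_\lambda)_{11}+(E_\lambda)_{22}/s(\lambda)
$$

for any positive function $s$. Choose $s^2=(\rho_{22}+\eta\rho_{11})/(\rho_{11}+\eta\rho_{22})$ with $0<\eta<1$. Both $s$ and $1/s$ are bounded and continuous, so weak convergence yields

$$
\limsup A\le\int\sqrt{(\rho_{11}+\eta\rho_{22})(\rho_{22}+\eta\rho_{11})}\,d\omega .
$$

Letting $\eta\to0$ gives $F_{\rm opt}\le\mathcal B^2$. It remains to attain this bound using only the three coupling directions in Eq. (4).

### B. Optimal combs at a single frequency

A finite Blaschke product is a rational function that is analytic in the closed unit disk and has modulus one on the circle. We define a *cell* as a triple $\zeta_1(\xi),\zeta_2(\xi),\zeta_3(\xi)$ of such functions, all vanishing at $\xi=0$. The Herglotz representation gives

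$$
X_k(\xi)\equiv i\,\frac{1+\zeta_k(\xi)}{1-\zeta_k(\xi)}
=i\sum_j\nu_{kj}\frac{e^{2\pi ix_{kj}}+\xi}{e^{2\pi ix_{kj}}-\xi},\qquad\nu_{kj}>0,\quad\sum_j\nu_{kj}=1 .
$$

At $\xi=e^{2\pi iz/\delta}$, this equals $\sum_j\nu_{kj}\cot\pi(x_{kj}-z/\delta)$. Hence $\frac12X_ku_ku_k^\dagger$ is the self-energy of finitely many combs with

$$
\Omega=\delta(x_{kj}+n),\qquad v=\sqrt{\nu_{kj}\delta/2\pi}\;u_k,\qquad n\in\mathbb Z.\tag{17}
$$

Every cell thus has the prescribed mean spectral densities.

For real $\omega$, define

$$
M(\omega,\xi)=H_a-\omega-\tfrac12\sum_kX_k(\xi)\,u_ku_k^\dagger .
$$

For $|\xi|<1$ we have $\operatorname{Im}X_k>0$. A null vector of $M$ would therefore be orthogonal to all $u_k$, and hence dark. So $M^{-1}$ is analytic in the disk. It is also rational, has nonnegative imaginary part, and is Hermitian on the circle away from its poles. Its Herglotz representation is

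$$
M^{-1}=\mathcal G_0(\omega)-i\pi\rho(\omega)+i\pi\sum_nD_n\frac{\xi_n+\xi}{\xi_n-\xi},\qquad D_n\ge0,\quad\sum_nD_n=\rho(\omega),\tag{18}
$$

with finitely many distinct $\xi_n$ on the circle. For integers $m\ge1$, set

$$
c_m(\omega)=\sum_n(D_n)_{21}\,\xi_n^{-m}.\tag{19}
$$

This is the $m$th Taylor coefficient of $(M^{-1})_{21}/2\pi i$. For a fixed cell it is continuous in $\omega$, and $|c_m|\le\frac12\operatorname{tr}\rho$.

We claim that for every $\omega$, with at most one exception, and every $\eta>0$, there are a cell and an integer $m$ such that

$$
\operatorname{Re}c_m(\omega)>\sqrt{\rho_{11}(\omega)\rho_{22}(\omega)}-\eta .\tag{20}
$$

The proof has three steps.

*(i) Balancing the sender and receiver weights.* By Eq. (6), the number $h=\rho_{22}(\mathcal G_0)_{11}-\rho_{11}(\mathcal G_0)_{22}$ is real. Regard

$$
p(X_1,X_2,X_3)=\rho_{22}M_{22}-\rho_{11}M_{11}-h\det M
$$

as a polynomial in independent variables $X_k$. It has real coefficients and vanishes at $(i,i,i)$. It is affine in each variable, because $u_ku_k^\dagger$ has rank at most one.

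It follows that $q=p\prod_k(1-\zeta_k)$ is affine in each $\zeta_k$ and vanishes at the origin. When all $|\zeta_k|=1$, it satisfies $q=-\zeta_1\zeta_2\zeta_3\,q^*$. Comparing coefficients, we obtain

$$
q=\alpha_1\zeta_1+\alpha_2\zeta_2+\alpha_3\zeta_3-\alpha_1^*\zeta_2\zeta_3-\alpha_2^*\zeta_1\zeta_3-\alpha_3^*\zeta_1\zeta_2 .\tag{21}
$$

Zero sets of this form also occur in function theory on the tridisk [16].

Temporarily number the families so that $|\alpha_1|\ge|\alpha_2|\ge|\alpha_3|$. There is then an arc of unimodular $\beta$ for which $\sigma=\alpha_2+\beta\alpha_3$ obeys $|\sigma|\le|\alpha_1|$. For any such $\beta$, take

$$
\zeta_1=\xi\,\frac{\alpha_1^*\beta\xi-\sigma}{\alpha_1-\sigma^*\beta\xi},\qquad\zeta_2=\xi,\qquad\zeta_3=\beta\xi .\tag{22}
$$

The fraction is a disk automorphism if $|\sigma|<|\alpha_1|$, and a unimodular constant if $|\sigma|=|\alpha_1|>0$. If $\alpha_1=0$, then $q\equiv0$ and we take $\zeta_1=\xi$. In each case we have a cell, and substitution gives $q=0$ for all $\xi$.

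Dividing $p=0$ by $\det M$ shows that $\rho_{22}(M^{-1})_{11}-\rho_{11}(M^{-1})_{22}$ is constant in $\xi$. Taking residues, we find that the diagonal of each $D_n$ is proportional to $(\rho_{11},\rho_{22})$. If all $D_n$ have rank one, this implies

$$
\sum_n|(D_n)_{21}|=\sum_n\sqrt{(D_n)_{11}(D_n)_{22}}=\sqrt{\rho_{11}\rho_{22}} .\tag{23}
$$

*(ii) Excluding rank two.* If $D_n$ has rank two, then $M$ vanishes at $\xi_n$, so

$$
H_a-\omega=\tfrac12\sum_kX_k(\xi_n)\,u_ku_k^\dagger .
$$

The nonzero matrices $u_ku_k^\dagger$ are linearly independent. With three families, this equation therefore fixes every $\zeta_k(\xi_n)$, and hence fixes $\beta$. We choose a different $\beta$ in the arc.

With fewer families, the equation can hold for at most one $\omega$. Indeed, two such frequencies would put the identity in the span of the $u_ku_k^\dagger$. The families would then be the two private ones, and the equation would force $g=0$, contrary to connectedness.

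*(iii) Aligning the phases.* Compose the cell with

$$
\Theta(\xi)=\xi\,\frac{r-\tau^*\xi}{1-r\tau^*\xi},\qquad0<r<1,\quad|\tau|=1,\quad\tau\notin\{\xi_n\}.
$$

The result is again a cell. The equation $\Theta(\xi)=\xi_n$ has a root $\xi_n(r)$ on the circle that is analytic in $r$ near $r=1$, with $\xi_n(1)=\xi_n$. In Eq. (18) for the new cell, this root has weight $D_n/|\Theta'(\xi_n(r))|$, which tends to $D_n$ as $r\to1$. The weights still sum to $\rho$, so the total weight of all other poles tends to zero.

Implicit differentiation gives

$$
\partial_r\ln\xi_n(r)\big|_{r=1}=-\frac{\tau+\xi_n}{\tau-\xi_n}.
$$

These functions of $\tau$ have distinct poles. For all but countably many $\tau$, no nontrivial integer combination of them vanishes. Fix such a $\tau$. Every product $\prod_n\xi_n(r)^{l_n}$ with a nonzero integer vector $l$ is then a nonconstant analytic function of $r$. We can thus choose $r$ arbitrarily close to one so that none of these products equals one.

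By Kronecker's theorem, the points $(\xi_n(r)^{-m})_n$ with $m\ge1$ are dense in the torus. A suitable $m$ makes all the numbers $(D_n)_{21}\xi_n(r)^{-m}$ nearly real and nonnegative. Together with Eq. (23), this proves Eq. (20).

### C. Construction of the network and its transfer time

By continuity, a cell that satisfies Eq. (20) at one frequency does so on a neighborhood. Choose a finite union of compact intervals that avoids the exceptional frequency and carries nearly all of $\int\operatorname{tr}\rho$. Cover it by finitely many such neighborhoods, with $\eta$ small. On the rest of the axis, use any cell and $m=1$.

This gives a partition of $\mathbb R$ into finitely many intervals $I$, each with a cell and an integer $m_I$, such that

$$
\operatorname{Re}\sum_I\int_Ic_{m_I}(\omega)\,d\omega\ge\mathcal B-\epsilon .\tag{24}
$$

Given $T$, fill each interval with the combs (17) of its cell, using the period

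$$
\delta_I=2\pi m_I/T .
$$

Keep the modes with $|\Omega|\le W$, where $W\to\infty$ at any rate. This finite network has $O(T)$ modes per unit frequency. Within the band, the cumulative coupling weight of each family differs from its flat value by $O(1/T)$. Integration by parts shows that the networks realize the prescribed rates.

To evaluate $f(T)$, introduce $\rho_T(\omega)=\pi^{-1}\operatorname{Im}\mathcal G(\omega+i/T)\ge0$. This is the spectral measure broadened by a Lorentzian of half-width $1/T$. Hence

$$
f(T)=e\int(\rho_T)_{21}(\omega)\,e^{-i\omega T}d\omega,\qquad\int\operatorname{tr}\rho_T\,d\omega=2 .\tag{25}
$$

Let $I'$ be a compact subinterval of the interior of $I$, and write $m=m_I$. The actual modes differ from the infinite combs of this cell only outside $I\cap[-W,W]$. Another integration by parts bounds the difference of the two self-energies at $\omega+i/T$ by $O(1/T)+O(1/W)$, uniformly for $\omega\in I'$. Therefore

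$$
\rho_T(\omega)=\frac1\pi\operatorname{Im}M^{-1}\big(\omega,e^{-1/m}e^{i\omega T/m}\big)+o(1)
$$

uniformly on $I'$. By Eq. (18), the main term equals

$$
\sum_{l\in\mathbb Z}e^{-|l|/m}\,e^{il\omega T/m}\sum_nD_n\xi_n^{-l}.
$$

The Riemann-Lebesgue lemma selects $l=0$ in the trace and $l=m$ in the amplitude:

$$
\int_{I'}\operatorname{tr}\rho_T\,d\omega\to\int_{I'}\operatorname{tr}\rho\,d\omega,\qquad
e\int_{I'}(\rho_T)_{21}e^{-i\omega T}d\omega\to\int_{I'}c_m\,d\omega .
$$

Both $\operatorname{tr}\rho_T$ and $\operatorname{tr}\rho$ integrate to two. The first limit thus shows that the region outside the intervals $I'$ contributes arbitrarily little when these are large enough. We conclude that

$$
f(T)\to\sum_I\int_Ic_{m_I}\,d\omega .
$$

With Eq. (24), this completes the proof of Eq. (16). The excitation arrives after $m_I$ recurrence times of the combs in $I$, and these integers do not grow with the network.

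In the dark case, set $\omega_d=0$ and apply the same construction to the scalar resolvent of the bright mode. The cell $\zeta_2=\tau\xi$ gives a single pole, and the phase $\tau$ can be chosen to make $c_1$ negative at any given frequency. Then $f_b(T)$ can be brought arbitrarily close to $-1$, which saturates Eq. (7).

### D. Condition for near-perfect transfer

By the Cauchy-Schwarz inequality, $\mathcal B=1$ exactly when $\rho_{11}=\rho_{22}$. This is equivalent to $(\mathcal G_0)_{11}=(\mathcal G_0)_{22}$, and hence to equality of the diagonal entries of $H_a-i\Gamma/2$. Thus

$$
F_{\rm opt}=1\quad\Longleftrightarrow\quad\omega_1=\omega_2\ \text{ and }\ \kappa_1+\gamma_1=\kappa_2+\gamma_2 .\tag{26}
$$

Equation (7) gives the same criterion in the dark case. The condition can be met in nine of the eleven configurations, however large the private rates are. The exceptions are $(\infty,0,0|\text{Yes})$ and $(0,0,\infty|\text{Yes})$.

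With a single family, design brings no gain in the maximal efficiency. Here $\rho$ has rank one, and weak convergence gives $\liminf A\ge\int|\rho_{21}|\,d\omega=\mathcal B$. Hence $F_{\rm ind}=F_{\rm opt}$.

Table I compares the three efficiencies. In its last row, Eq. (14) becomes $\sqrt{F_{\rm ind}}=\mathbb E\big[|Y|/\sqrt{X^2+Y^2}\big]$ for independent standard Cauchy variables. Symmetrizing in $X$ and $Y$ places this between $1/2$ and $1/\sqrt2$.

**TABLE I.** Transfer efficiencies at $\omega_1=\omega_2$, from Eqs. (5), (7), and (14)–(16).

| Configuration | Rates | $F_{\rm ME}$ | $F_{\rm ind}$ | $F_{\rm opt}$ |
|---|---|---|---|---|
| $(0,\infty,0\vert\text{No})$ | $\gamma_1=\gamma_2$ | $1/4$ | $1$ | $1$ |
| $(\infty,0,0\vert\text{Yes})$ | $\kappa_1=4\lvert g\rvert$ | $e^{-2}$ | $4/\pi^2$ | $4/\pi^2$ |
| $(\infty,0,\infty\vert\text{Yes})$ | $\kappa_1=\kappa_2=2\lvert g\rvert$ | $e^{-\pi/2}/2$ | $4/\pi^2$ | $1$ |
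| $(\infty,\infty,\infty\vert\text{No})$ | $\kappa_1=\kappa_2=\gamma_1=\gamma_2$ | $1/27$ | between $1/4$ and $1/2$ | $1$ |

## VI. DISCUSSIONS AND CONCLUSIONS

The gains found here come from recurrences, so the intermediate modes must remain coherent long enough for their discreteness to matter. For true continua, or at fixed times, the master equation of Ref. [6] remains correct.

If every node has an intrinsic loss rate $\kappa'$, the receiver population is multiplied by $e^{-\kappa't}$. The networks of Sec. V then need $\kappa'T\ll1$. They also tolerate static errors in $H$ of norm much smaller than $1/T$, since an error $\Delta H$ changes $f(T)$ by at most $T\|\Delta H\|$. No modulation is required.

Two questions about time remain open. We have not bounded the integers $m_I$ in terms of $\epsilon$. We have also not bounded the waiting time of the random networks in Sec. IV, which may be very long. For those networks, Eq. (14) is the exact limiting ceiling over all readout times.

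In conclusion, we have determined the maximal excitation transfer through large bipartite-graph bosonic networks while keeping their modes discrete. For independent families, the efficiency converges to the universal value (14), which strictly exceeds the master-equation prediction. Over all networks with the same decay rates, the optimum is the squared spectral overlap (16), and it can be approached in a time proportional to the mode density. Near-perfect transfer is possible exactly when the sender and the receiver have the same frequency and the same total decay rate.
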